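\documentclass[oneside,english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[A Bernstein theorem for WPE metrics]{A stable Bernstein theorem for warped product Einstein metrics and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

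\subjclass[2020]{53C25, 53C21, 35B53}

\begin{abstract}
We prove that a complete, linearly stable, Ricci flat warped product of dimension at most nine is a Riemannian product, and that this is false in every higher dimension. No assumption is made on the symmetry, curvature or asymptotics of the base. More generally, on a non-trivial warped product Einstein manifold of dimension $N\le 9$ with non-negative Einstein constant, the Morse index of the Lichnerowicz Laplacian is at least a universal multiple of the integral of $w^{-N}$, where $w$ is the normalized warping function. Both results come from a scalar stability inequality in which the curvature of the base does not appear. As applications, Euclidean volume growth forces infinite index, and compact examples with three dimensional base, bounded index and volume bounded below cannot degenerate.
\end{abstract}

\maketitle

\section{Introduction}

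Once an Einstein metric has been constructed, one of the first questions to ask is whether it is stable. In the Ricci flat case the standard source of stable metrics is the existence of a parallel spinor \cite{DWW}, and it is a basic problem to decide whether other constructions give more; see \cite{Ac}, \cite{Oz}. In this paper we determine the dimensions in which the warped product construction does. Warped products account for the Schwarzschild metric and for the examples in \cite{Bo1}, \cite{Bo2} and \cite{LPP} that live on products with an Einstein fiber. Their general theory is developed in \cite{Be}, \cite{KK}, \cite{CSW} and \cite{HPW}.

Let $(M^n,g_M)$ and $(F^m,g_F)$ be complete connected Riemannian manifolds without boundary, let $w$ be a positive function on $M$, and set
\[
(E,g)=(M\times_w F,\ g_M+w^2g_F),\qquad N=n+m .
\]
By \cite[9.106]{Be}, the condition $\Ric^E=\lambda g$ is equivalent to the existence of a constant $\mu$ with
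\begin{align}
\Ric^M-\frac mw\Hess w&=\lambda g_M,\label{eqn:base}\\
\Ric^F&=\mu g_F,\label{eqn:fiber}\\
w\Delta_M w+(m-1)|\nabla w|^2+\lambda w^2&=\mu.\label{eqn:mu}
\end{align}
On symmetric $2$-tensors we have the Lichnerowicz Laplacian and its quadratic form,
\[
\Delta_Lh=\nabla^*\nabla h+2\lambda h-2\mathring Rh,\qquad Q(h)=\int_E\langle\Delta_Lh,h\rangle ,
\]
where the sign of the curvature term is fixed by $\mathring Rg=\Ric$. The \emph{index} $\ind(E)$ is the supremum of the dimensions of spaces of smooth, compactly supported tensors on which $Q$ is negative definite. A Ricci flat metric is \emph{stable} if its index is zero. When $E$ is compact the index counts the negative eigenvalues of $\Delta_L$, and the corresponding eigentensors are transverse and trace-free.

He, Petersen and Wylie \cite{HPW} showed that a warped product Einstein metric with simply connected space form fiber is determined by its base, $\lambda$ and $m$. Which bases occur is far from understood. We prove that in low dimensions stability alone, with no information on the base, forces the warping to be trivial.

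\begin{thm}\label{thm:Bernstein}
Let $E=M\times_wF$ be a complete Ricci flat warped product of dimension $N\le 9$. If $E$ is stable, then $w$ is constant. In every dimension $N\ge10$ there is a complete, stable, Ricci flat warped product with non-constant $w$.
\end{thm}

The rigidity statement also holds when $n\le2$, and when $(n,m)=(3,7)$. The examples in dimension $N\geq 10$ are products of a Euclidean space with B\"ohm's metric on $\Real^8\times\sph^2$ \cite{Bo2}. Their role here is only to show that the bound on the dimension cannot be improved.

Earlier instability results for non-compact warped products concern special metrics or prescribed asymptotics. The negative mode of the Schwarzschild metric was found by Gross, Perry and Yaffe \cite{GPY}. For its analogues in all dimensions, which account for the case $n=2$, see Ozuch \cite{Oz} and Delay \cite{De}. The paper \cite{Oz} also treats static four-manifolds, and ALF or asymptotically flat metrics with a bounded Killing field. Hall, Haslhofer and Siepmann \cite{HHS} showed that cones over products are unstable below dimension ten, while Kr\"oncke \cite{Kr} showed that cones over non-negatively curved Einstein manifolds are stable from dimension ten on. Angenent and Knopf \cite{AK} proved that B\"ohm's doubly warped Ricci flat metrics of dimension at most nine have infinite index. Theorem \ref{thm:Bernstein} says that the threshold seen on these cones governs all warped products.

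The proof begins with the function $u=\log w$ on $E$. In terms of the Laplacian of $E$, equation \eqref{eqn:mu} reads
\begin{equation}\label{eqn:Gelfand}
\Delta u=\mu e^{-2u}-\lambda .
\end{equation}
For $\lambda=0$ and $\mu>0$ this is the Gelfand equation, which has no stable solutions on $\Real^N$ when $N\le9$ by a theorem of Farina \cite{Fa}. Here, however, the metric is coupled to $u$, and the hypothesis concerns a system for tensors. What we are able to extract from it is that every compactly supported function $\psi$ that is constant on the fibers satisfies
\begin{equation}\label{eqn:intro}
(n-1)\int_E\big(|\nabla\psi|^2-2\psi^2\Delta u\big)+m\int_E\psi^2\big((N-2)|\nabla u|^2-\Delta u\big)\ge0 .
\end{equation}
The first integral is the stability form of the Gelfand equation. The second has no evident sign, and the model case shows why it can still be handled.

\begin{example}\label{ex:cone}
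On the Ricci flat cone over a product $Y^{n-1}\times F^m$ the warping function is a multiple of the radius $r$. Thus $|\nabla u|^2=r^{-2}$ and $\Delta u=(N-2)r^{-2}$, and the second integrand in \eqref{eqn:intro} vanishes. By Hardy's inequality the first integral is non-negative exactly when $\frac14(N-2)^2\ge2(N-2)$, that is, when $N\ge10$.
\end{example}

On a general warped product the second integral vanishes, up to cutoff terms, for $\psi=w^{-(N-2)/2}$. This is exactly the critical exponent in Farina's argument.

The same method applies to compact manifolds.

\begin{cor}\label{cor:compact}
Let $E=M\times_wF$ be a compact Einstein manifold with $w$ non-constant. If $N\le9$, or if $m\le4$, then $\Delta_L$ has a negative eigenvalue on transverse trace-free tensors.
\end{cor}

Here $\lambda>0$ by \cite{KK}, and instability in the usual sense only asks for an eigenvalue below $2\lambda$. Batat, Hall and Murphy \cite{BHM} obtained such an eigenvalue when $N\le6$. Extending work of Gibbons, Hartnoll and Pope \cite{GHP}, they also showed that the generalized Schwarzschild black hole with horizon $E$ is unstable when $n=3$ and $m\le3$. The criterion for this is an eigenvalue below $\frac14(9-N)\lambda$ \cite{GH}, so Corollary \ref{cor:compact} gives it for all $N\le9$.

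For $N\le 9$ both statements have a common quantitative form. It is a reverse of the Cwikel--Lieb--Rozenblum inequality.

\begin{thm}\label{thm:index}
There is a universal constant $c>0$ with the following property. If $E=M\times_wF$ is a complete $\lambda$-Einstein manifold with $\lambda\ge0$, $N\le9$ and $w$ non-constant, then $\mu>0$ and
\[
\ind(E)\ \ge\ c\int_E\Big(\frac{\mu}{w^2}\Big)^{N/2}.
\]
\end{thm}

The integral is unchanged by rescaling $g$ or $g_F$. We draw two consequences.

\begin{cor}\label{cor:growth}
Let $E$ be as in Theorem \ref{thm:index}.
\begin{enumerate}
\item If $\lambda=0$ and $E$ has Euclidean volume growth, then $\ind(E)=\infty$.
\item If $\lambda=N-1$, then for a universal constant $C$,
\[
\vol(E)\,\log\frac{\max w}{\min w}\ \le\ C\ind(E).
\]
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:compactness}
Fix $2\le m\le6$, $I\ge0$ and $v>0$. Consider all compact Einstein manifolds $E=M^3\times_wF^m$, normalized by $\lambda=m+2$ and $\mu=m-1$, with $\ind(E)\le I$ and $\vol(E)\ge v$. The triples $(M,g_M,w)$ form a precompact set in the smooth Cheeger--Gromov topology, and $w>0$ in every limit.
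\end{cor}

The first part of Corollary \ref{cor:growth} extends the result of \cite{AK} to arbitrary bases. Verger \cite{Ve} recently proved that the index tends to infinity along B\"ohm's sequences \cite{Bo1}. For the sequences on products of spheres, the second part gives a rate. These sequences also show that the bound on the index is needed in Corollary \ref{cor:compactness}.

Two questions are left open. In \cite{HPW} the base may have a boundary on which $w$ vanishes. Our test tensors blow up there, and we do not know whether Theorem \ref{thm:Bernstein} has an analogue in that setting. Also, the optimality proved here refers to the total dimension, and not to each pair $(n,m)$.

The main estimate is Theorem \ref{thm:estimate}. In Section 2 we state it and deduce the rigidity part of Theorem \ref{thm:Bernstein} together with Corollary \ref{cor:compact}. Its proof occupies Section 3. Section 4 contains the lower bounds for the index, and Section 5 the compactness result. Appendix A proves a gradient bound for $w$, and Appendix B verifies that the examples are stable.

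\medskip
\section{Rigidity of stable warped products}

Until the end of Section 4, $E=M\times_wF$ is complete and $\lambda$-Einstein with $\lambda\ge0$. All gradients, Laplacians, balls and integrals are those of $E$. We put
\[
u=\log w,\qquad V=\frac{\mu}{w^2},
\]
so that \eqref{eqn:Gelfand} becomes $\Delta u=V-\lambda$. The following fact is proved in Appendix A.

\begin{lem}\label{lem:gradient}
If $\mu\le0$, then $w$ is constant. If $\mu>0$, then $n,m\ge2$ and $|\nabla w|^2\le n\mu$.
\end{lem}

Let $\gamma=w^2g_F$ be the vertical part of the metric and let
\[
\sigma=\gamma-\frac mN g
\]
be its trace-free part. Multiples of $\sigma$ enlarge the fiber at the expense of the base. Variations of this type go back to \cite{GHP}, \cite{HHS} and \cite{BHM}. The tensor $\psi\sigma$ is divergence free only for special $\psi$, and we need $\psi$ to be arbitrary. We therefore replace $Q$ by
\[
Q_0(h)=Q(h)-\frac N{N-1}\int_E|\dv h|^2 .
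\]
The idea of modifying the stability form so that test tensors need not be transverse is used in \cite{BO} and \cite{De}.

\begin{definition}
An open set $\Omega\subset E$ is \emph{fiber stable} if $Q_0(\psi\sigma)\ge0$ for all $\psi\in C_c^\infty(\Omega)$.
\end{definition}

The dimensions enter through the quadratic polynomial
\begin{equation}\label{eqn:P}
P(\alpha)=(n-1)\alpha(\alpha-4)-m(2\alpha+2-N).
\end{equation}
Note that $P(\alpha)<0$ implies $\alpha>0$.

\begin{thm}\label{thm:estimate}
\ \begin{enumerate}
\item If $E$ contains $k$ pairwise disjoint open sets, none of which is fiber stable, then $\ind(E)\ge k$.
\end{enumerate}
Suppose that $\Omega$ is fiber stable and $P(\alpha)<0$. Then there is a constant $C=C(n,m,\alpha)$ such that every Lipschitz function $\phi\ge0$ with compact support in $\Omega$ satisfies
\begin{enumerate}\setcounter{enumi}{1}
\item $\displaystyle\int_Ew^{-2\alpha}\phi^2|\nabla u|^2\le C\int_Ew^{-2\alpha}|\nabla\phi|^2$, and
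\item $\displaystyle\int_E(V\phi^2)^{\alpha+1}\le C\int_E\big(|\nabla\phi|^2+\lambda\phi^2\big)^{\alpha+1}$, provided $\mu>0$.
\end{enumerate}
\end{thm}

Granting this, the rigidity statements follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:Bernstein}]
Suppose that $E$ is stable and $w$ is not constant. By Lemma \ref{lem:gradient} we have $\mu>0$ and $n\ge2$, and by Theorem \ref{thm:estimate}(1) the whole of $E$ is fiber stable.

We choose $\alpha$ with
\[
P(\alpha)<0\qquad\text{and}\qquad2\alpha+2>N .
\]
When $N\le9$, formula \eqref{eqn:P} shows that any $\alpha$ with $\frac{N-2}2<\alpha<4$ will do. When $n=2$ we take $\alpha=m$, for which $P=-4m$. When $(n,m)=(3,7)$ we take $\alpha=5$, for which $P=-4$.

Fix a point of $E$, and let $\phi$ equal $1$ on the ball $B_R$ about it, vanish outside $B_{2R}$, and satisfy $|\nabla\phi|\le1/R$. Theorem \ref{thm:estimate}(3) and Bishop's volume comparison give
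\[
\int_{B_R}V^{\alpha+1}\le CR^{-2\alpha-2}\vol(B_{2R})\le C'R^{N-2\alpha-2}.
\]
The right hand side tends to $0$ as $R\to\infty$. This contradicts $V>0$.

The examples with $N\ge10$ are given by Theorem \ref{thm:example}.
\end{proof}

On a compact manifold no cutoff is needed, so any negative value of $P$ suffices.

\begin{proof}[Proof of Corollary \ref{cor:compact}]
We have $\lambda>0$ by \cite{KK}, and $n,m\geq 2$ by Lemma \ref{lem:gradient}. If $N\le9$ then $P(\frac{N-2}2)<0$. If $m\le4$ then
\[
P(2)=(m-4)(n-1)+m(m-5)<0 .
\]
Were $E$ fiber stable, Theorem \ref{thm:estimate}(2) with $\phi=1$ would give $\nabla u=0$. Hence $\ind(E)\ge1$ by Theorem \ref{thm:estimate}(1). The tensor on which $Q$ is negative is transverse and trace-free by Proposition \ref{prop:gauge}.
\end{proof}

\medskip
\section{The stability inequality}

This section proves Theorem \ref{thm:estimate}. Part (1) comes from Proposition \ref{prop:gauge}, which does not use the warped product structure. Parts (2) and (3) come from the formula in Proposition \ref{prop:formula}. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm.

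\begin{prop}\label{prop:gauge}
Let $(E^N,g)$ be a complete $\lambda$-Einstein manifold with $\lambda\ge0$. Let $U$ be a $k$-dimensional space of smooth, compactly supported, trace-free symmetric $2$-tensors on which $Q_0$ is negative definite. Then there is a $k$-dimensional space of such tensors on which $Q$ is negative definite. When $\lambda>0$ they can be chosen divergence free.
\end{prop}

\begin{proof}
We identify vector fields with $1$-forms and write $\Delta_H=d^*d+dd^*$. Set
\[
\cD X=\mathcal L_Xg-\frac2N(\dv X)g,\qquad \cA=d^*d+\kappa\,dd^*-2\lambda,\qquad\kappa=\frac{2(N-1)}N\ge1 .
\]
On an Einstein manifold one has the standard identities
\begin{equation}\label{eqn:commute}
\dv\cD X=-\cA X,\qquad\Delta_L\cD X=\cD\Delta_HX ;
\end{equation}
see \cite{Li} for the second. Moreover $(\cD X,h)=-2(X,\dv h)$ for trace-free $h$.

Let $h\in U$, put $\omega=\dv h$, and let $X$ be compactly supported. Then $h+\cD X$ is trace-free with divergence $\omega-\cA X$, and
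\begin{align}
Q(h+\cD X)&=Q(h)-4(\Delta_HX,\omega)+2(\Delta_HX,\cA X)\notag\\
&=Q(h)-2(\Delta_HX,\cA X)+4(\Delta_HX,\cA X-\omega).\label{eqn:Qshift}
\end{align}
We will use the inequality
\begin{equation}\label{eqn:AH}
2(\Delta_HX,\cA X)\ \ge\ \frac2\kappa\|\cA X\|^2=\frac N{N-1}\|\cA X\|^2 ,
\end{equation}
which we verify in each of the two cases below.

Suppose first that $\lambda>0$, so that $E$ is compact. There is an orthonormal basis of eigenforms of $\Delta_H$, each of which is exact or coclosed. On such a form with eigenvalue $\nu$, the operator $\cA$ acts by $\kappa\nu-2\lambda$ or by $\nu-2\lambda$. This number is at most $\kappa\nu$, and it is non-negative because $(\cA X,X)=\frac12\|\cD X\|^2$. That proves \eqref{eqn:AH}. The kernel of the elliptic operator $\cA$ is the kernel of $\cD$, which is orthogonal to $\omega$. So we can solve $\cA X_h=\dv h$ with $X_h$ depending linearly on $h$. The tensor $h+\cD X_h$ is divergence free, and $Q(h+\cD X_h)\le Q_0(h)$ by \eqref{eqn:Qshift} and \eqref{eqn:AH}.

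Now suppose that $\lambda=0$. The forms $d^*dX$ and $dd^*X$ are orthogonal and $\kappa\ge1$. This gives \eqref{eqn:AH}, and also $\|\Delta_HX\|\le\|\cA X\|$.

We claim that $\omega$ lies in the $L^2$ closure of $\cA(C_c^\infty)$. Let $Y\in L^2$ be orthogonal to $\cA(C_c^\infty)$. By ellipticity $Y$ is smooth and $\cA Y=0$. For a cutoff function $\chi$, integrating $(\cA Y,\chi^2Y)=0$ by parts yields
\[
\|\chi\,dY\|^2+\|\chi\,d^*Y\|^2\le C\sup|\nabla\chi|^2\,\|Y\|^2 .
\]
Since $E$ is complete we conclude that $dY=0$ and $d^*Y=0$. Bochner's formula now gives $\nabla^*\nabla Y=0$, and the same cutoff argument gives $\nabla Y=0$. Hence $(\omega,Y)=-(h,\nabla Y)=0$, which proves the claim.

Apply the claim to a basis of $U$. For each $\varepsilon\in(0,1)$ we obtain a linear map $h\mapsto X_h\in C_c^\infty$ with $\|\cA X_h-\dv h\|\le\varepsilon\|h\|$. By \eqref{eqn:Qshift} and \eqref{eqn:AH},
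\[
Q(h+\cD X_h)\le Q_0(h)+C_U\,\varepsilon\|h\|^2 ,
\]
where $C_U$ does not depend on $\varepsilon$. We fix $\varepsilon$ so small that the right hand side is negative definite on $U$.

In both cases $Q(h+\cD X_h)<0$ for all non-zero $h\in U$. The map $h\mapsto h+\cD X_h$ is therefore injective, and its image is the required space.
\end{proof}

\begin{rem}
When $\lambda=0$, letting $\varepsilon\to0$ makes the divergence of the destabilizing tensors arbitrarily small in $L^2$, while $Q$ stays below a fixed negative number.
\end{rem}

Next we evaluate $Q_0$ on multiples of $\sigma$. Let $\nabla^h$ and $\nabla^v$ denote the horizontal and vertical parts of the gradient, and put $b=2(n-1)+m$.

\begin{prop}\label{prop:formula}
For every $\psi\in C_c^\infty(E)$,
\begin{multline*}
\frac{N-1}m\,Q_0(\psi\sigma)=\int_E\Big((n-1)|\nabla^h\psi|^2+\frac{n(m-1)}m|\nabla^v\psi|^2\\
+m(N-2)\psi^2|\nabla u|^2-b\,\psi^2\Delta u\Big).
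\end{multline*}
\end{prop}

\begin{proof}
The formulas for the connection of a warped product give
\[
(\nabla_X\gamma)(Y,Z)=-\gamma(X,Y)\,du(Z)-du(Y)\,\gamma(X,Z).
\]
As $\nabla u$ is horizontal, it follows that
\begin{equation}\label{eqn:dgamma}
|\nabla\gamma|^2=2m|\nabla u|^2,\qquad\dv\gamma=-m\,du .
\end{equation}
The number $\langle\mathring R\gamma,\gamma\rangle$ is the sum of the sectional curvatures of $E$ over all ordered pairs of distinct vectors in a vertical orthonormal frame. The fibers are umbilic with mean curvature normal $-\nabla u$. So the Gauss equation and \eqref{eqn:fiber} give
\[
\langle\mathring R\gamma,\gamma\rangle=mV-m(m-1)|\nabla u|^2 .
\]
The symmetric operator $\lambda-\mathring R$ annihilates $g$, and $\nabla\sigma=\nabla\gamma$. Therefore
\begin{align*}
|\nabla\sigma|^2+2\langle(\lambda-\mathring R)\sigma,\sigma\rangle
&=2m|\nabla u|^2+2m\lambda-2mV+2m(m-1)|\nabla u|^2\\
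&=2m^2|\nabla u|^2-2m\Delta u .
\end{align*}
Since $|\sigma|^2=mn/N$ is constant, $|\nabla(\psi\sigma)|^2=|\sigma|^2|\nabla\psi|^2+\psi^2|\nabla\sigma|^2$, and we obtain
\begin{equation}\label{eqn:Qsigma}
Q(\psi\sigma)=\int_E\Big(\frac{mn}N|\nabla\psi|^2+2m^2\psi^2|\nabla u|^2-2m\psi^2\Delta u\Big).
\end{equation}

By \eqref{eqn:dgamma}, the divergence is
\[
\dv(\psi\sigma)=-\frac mN\big(\nabla^h\psi+N\psi\nabla u\big)+\frac nN\nabla^v\psi .
\]
Using $2\int\psi\langle\nabla\psi,\nabla u\rangle=-\int\psi^2\Delta u$, we find
\[
\frac N{N-1}\|\dv(\psi\sigma)\|^2=\int_E\Big(\frac{m^2|\nabla^h\psi|^2+n^2|\nabla^v\psi|^2}{N(N-1)}+\frac{m^2\psi^2\big(N|\nabla u|^2-\Delta u\big)}{N-1}\Big).
\]
Subtract this from \eqref{eqn:Qsigma}. The identities $n(N-1)-m=N(n-1)$ and $m(N-1)-n=N(m-1)$ give the first two coefficients in the statement. The other two are $2m(N-1)-mN=m(N-2)$ and $2(N-1)-m=b$.
\end{proof}

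In particular, \eqref{eqn:intro} holds on a stable manifold. We now insert powers of $w$, following Farina's treatment of the Gelfand equation \cite{Fa}.

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
(1) In the $i$-th set choose $\psi_i$ with $Q_0(\psi_i\sigma)<0$. The supports are disjoint and $Q_0$ is the integral of a local expression. Hence $Q_0$ is negative definite on the span of the tensors $\psi_i\sigma$, and Proposition \ref{prop:gauge} applies.

(2) By approximation, the right hand side in Proposition \ref{prop:formula} is non-negative for all Lipschitz $\psi$ with compact support in $\Omega$. Take $\psi=w^{-\alpha}\phi$. Then
\[
\nabla^h\psi=w^{-\alpha}(\nabla^h\phi-\alpha\phi\nabla u),\qquad\nabla^v\psi=w^{-\alpha}\nabla^v\phi ,
\]
and integration by parts gives
\begin{equation}\label{eqn:parts}
\int_Ew^{-2\alpha}\phi^2\Delta u=\int_Ew^{-2\alpha}\big(2\alpha\phi^2|\nabla u|^2-2\phi\langle\nabla\phi,\nabla u\rangle\big).
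\end{equation}
Since $(n-1)\alpha^2-2b\alpha+m(N-2)=P(\alpha)$, we arrive at
\[
0\le\int_Ew^{-2\alpha}\Big(P(\alpha)\phi^2|\nabla u|^2+2\big(b-(n-1)\alpha\big)\phi\langle\nabla\phi,\nabla u\rangle+n|\nabla\phi|^2\Big).
\]
As $P(\alpha)<0$, the middle term can be absorbed by the Cauchy--Schwarz inequality. This proves (2).

(3) By (2), the right hand side of \eqref{eqn:parts} is at most $C\int w^{-2\alpha}|\nabla\phi|^2$. Substituting $\Delta u=V-\lambda$ and multiplying by $\mu^\alpha$ gives
\[
\int_EV^{\alpha+1}\phi^2\le C\int_EV^\alpha\big(|\nabla\phi|^2+\lambda\phi^2\big).
\]
Replace $\phi$ by $\phi^{\alpha+1}$. With a new constant,
\[
\int_E(V\phi^2)^{\alpha+1}\le C\int_E(V\phi^2)^\alpha\big(|\nabla\phi|^2+\lambda\phi^2\big).
\]
H\"older's inequality with exponents $\frac{\alpha+1}\alpha$ and $\alpha+1$ finishes the proof.
\end{proof}

\medskip
\section{Index theorems}

For $\alpha=\frac{N-2}2$, both sides of Theorem \ref{thm:estimate}(3) are scale invariant. A fiber stable annulus thus carries only a bounded amount of the measure $V^{N/2}d\!\vol$. To turn this into a bound for the index we use a decomposition theorem of Grigor'yan, Netrusov and Yau, which builds on ideas of Korevaar. For an annulus $A=\{r\le d(\cdot,x)<R\}$ with $0\le r<R<\infty$, write $2A=\{r/2\le d(\cdot,x)<2R\}$.

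\begin{thm}[{\cite[Corollary 3.2]{GNY}}]\label{thm:GNY}
Let $(Z,d)$ be a separable metric space in which all balls are precompact and every ball can be covered by $L$ balls of half the radius. Let $\nu$ be a finite non-atomic Borel measure on $Z$. For each $k\geq1$ there are annuli $A_1,\dots,A_k$ such that the sets $2A_i$ are pairwise disjoint and $\nu(A_i)\ge c(L)\,\nu(Z)/k$, where $c(L)>0$.
\end{thm}

By the Bishop--Gromov inequality the hypothesis holds on $E$, with $L$ depending only on $N$.

\begin{proof}[Proof of Theorem \ref{thm:index}]
Lemma \ref{lem:gradient} gives $\mu>0$ and $n,m\ge2$. Put $\alpha=\frac{N-2}2$. Then
\[
P(\alpha)=\tfrac14(n-1)(N-2)(N-10)<0 .
\]
Only finitely many pairs $(n,m)$ occur, so the constants below are universal. We may assume that the index is finite. It is at least $1$ by Theorem \ref{thm:Bernstein} and Corollary \ref{cor:compact}. Set $k=\ind(E)+1\le2\ind(E)$.

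Fix a ball $B\subset E$, let $\nu$ be the restriction of $V^{N/2}d\!\vol$ to $B$, and take the annuli given by Theorem \ref{thm:GNY}. By Theorem \ref{thm:estimate}(1), the interior $\Omega$ of at least one of the sets $2A_i$ is fiber stable. Write $A_i=\{r\le d(\cdot,x)<R\}$.

Let $\phi$ be the piecewise linear function of $d=d(\cdot,x)$ that equals $1$ for $r\le d\le R$ and vanishes for $d\le\frac23r$ and for $d\ge\frac32R$. When $r=0$ the inner cutoff is omitted. Then $\phi$ has compact support in $\Omega$. By Bishop's inequality,
\[
\int_E|\nabla\phi|^N\le\Big(\frac3r\Big)^N\vol B_r(x)+\Big(\frac2R\Big)^N\vol B_{3R/2}(x)\le C ,
\]
where the first term is absent if $r=0$. When $\lambda>0$, Bishop's inequality also gives $\lambda^{N/2}\vol(E)\le C$. So Theorem \ref{thm:estimate}(3) shows that $\nu(A_i)\le C$, and hence
\[
\int_BV^{N/2}=\nu(E)\le Ck\le2C\ind(E).
\]
Letting $B$ exhaust $E$ completes the proof.
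\end{proof}

The gradient bound for $w$ converts this into information about volume.

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Fix $x\in E$ and put $\rho=w(x)/\sqrt\mu$. Since $n\le7$, Lemma \ref{lem:gradient} gives
\begin{equation}\label{eqn:linear}
\frac w{\sqrt\mu}\le\rho+3\,d(\cdot,x).
\end{equation}
Consequently
\begin{equation}\label{eqn:layer}
\int_EV^{N/2}\ge\int_E\big(\rho+3\,d(\cdot,x)\big)^{-N}=3N\int_0^\infty\frac{\vol B_r(x)}{(\rho+3r)^{N+1}}\,dr .
\end{equation}
Under Euclidean volume growth the last integral diverges. Together with Theorem \ref{thm:index} this proves (1).

For (2), let $x$ be a minimum point of $w$. There $V-\lambda=\Delta u\ge0$, so $\rho\le1$. The diameter of $E$ is at most $\pi$, and the Bishop--Gromov inequality gives $\vol B_r(x)\ge(r/\pi)^N\vol(E)$ for $r\le\pi$. Restricting the integral in \eqref{eqn:layer} to $\rho\le r\le\pi$, we get
\[
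\int_EV^{N/2}\ge c\,\vol(E)\log\frac\pi\rho .
\]
On the other hand \eqref{eqn:linear} gives $\max w/\min w\le4\pi/\rho\le(\pi/\rho)^3$. Now apply Theorem \ref{thm:index}.
\end{proof}

\medskip
\section{Compactness}

Corollary \ref{cor:growth} prevents the fiber from pinching off. Over a three dimensional base no other singularity can form, because Ricci flat three-manifolds are flat. We use the standard compactness theory for Einstein metrics with bounded curvature and volume bounded below, as in \cite[Chapter 11]{Pe}.

\begin{proof}[Proof of Corollary \ref{cor:compactness}]
Evaluating \eqref{eqn:Gelfand} at the extrema of $w$ gives
\[
\min w\le\sqrt{\mu/\lambda}\le\max w .
\]
By Corollary \ref{cor:growth}(2) and Lemma \ref{lem:gradient} there is therefore a constant $C=C(I,v)$ with
\begin{equation}\label{eqn:wbounds}
C^{-1}\le w\le C,\qquad|\nabla w|\le C .
\end{equation}
Let $\hat E=M\times_w\sph^m$, where $\sph^m$ is the unit sphere. By \eqref{eqn:base}--\eqref{eqn:mu} this is again $\lambda$-Einstein. Bishop's inequality gives $\vol F\le\vol\sph^m$, so $\vol\hat E\ge v$.

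We claim that the curvature of $\hat E$ is uniformly bounded. If not, take a sequence along which the maximum of the norm of the curvature tends to infinity, and rescale so that this maximum is $1$. The volume ratios of balls of radius at most the diameter are bounded below, by the Bishop--Gromov inequality. So a subsequence, based at the maximum points, converges smoothly to a complete Ricci flat manifold that is not flat.

By \eqref{eqn:dgamma} and \eqref{eqn:wbounds}, the covariant derivatives of the rescaled tensors $\gamma$ tend uniformly to zero. After passing to a further subsequence, the vertical distributions converge to a parallel distribution of rank $m$. Before rescaling, vertical planes have sectional curvature $(1-|\nabla w|^2)/w^2$, which is bounded by \eqref{eqn:wbounds}. Hence the limit is locally the product of a flat $m$-manifold and a Ricci flat three-manifold. It is then flat, a contradiction.

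Since $\hat E$ is Einstein, all covariant derivatives of its curvature are bounded as well. The base is totally geodesic in $\hat E$, so the same is true of $(M,g_M)$. Equation \eqref{eqn:base} then bounds all derivatives of $w$. Finally, $M$ has diameter at most $\pi$, and its volume is bounded below because $v\le\vol(\sph^m)\int_Mw^m$. The Cheeger--Gromov compactness theorem and \eqref{eqn:wbounds} give the result.
\end{proof}

\appendix

\section{The gradient of the warping function}

In this appendix we prove Lemma \ref{lem:gradient}. The case $\mu\le0$ is due to Case \cite{Ca} when $\lambda=0$, and to Kim and Kim \cite{KK} in the compact case. Sharper gradient bounds follow from the scalar curvature estimates in \cite{CSW} and \cite{Wa}. The version we need has a short direct proof.

We use the following form of the maximum principle of Cheng and Yau \cite{CY}. Let $G$ be a smooth function on a complete manifold with $\Ric\ge0$. If $\Delta G\ge G^2$ wherever $G>0$, then $G\le0$.

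\begin{proof}[Proof of Lemma \ref{lem:gradient}]
Put $s=|\nabla u|^2$. From $\nabla V=-2V\nabla u$, equation \eqref{eqn:Gelfand} and Bochner's formula we have
\[
\Delta V=V(4s-2V+2\lambda),\qquad\Delta s=2|\Hess u|^2-4Vs+2\lambda s .
\]
On vertical vectors $\Hess u=s\gamma$. The trace of $\Hess u$ over the horizontal space is thus $V-\lambda-ms$, and
\[
|\Hess u|^2\ge ms^2+\frac1n(ms+\lambda-V)^2 .
\]
If $\mu\le0$, then $\Delta s\ge2ms^2$. So $s=0$ and $w$ is constant.

Suppose that $\mu>0$. Then $m\ge2$ by \eqref{eqn:fiber}. If $n$ were $1$, then \eqref{eqn:base} would give $mw''=-\lambda w$ on a line or a circle. A positive solution of this equation is constant and has $\lambda=0$, and then $\mu=0$ by \eqref{eqn:mu}. Hence $n\ge2$.

Let $G=s-nV$. Where $G>0$ we have $ms+\lambda-V\ge nV$, and so
\begin{align*}
\Delta G&\ge4s^2+2nV^2-4Vs+2\lambda s-nV(4s-2V+2\lambda)\\
&=4G(s-V)+2\lambda G\ \ge\ 4G^2 .
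\end{align*}
Therefore $G\le0$, which says that $|\nabla w|^2\le n\mu$.
\end{proof}

\section{Stable examples}

B\"ohm \cite{Bo2} constructed a smooth, complete, Ricci flat metric on $\Real^8\times\sph^2$ of the form
\begin{equation}\label{eqn:Bohm}
g=dt^2+a(t)^2g_{\sph^7}+w(t)^2g_{\sph^2},\qquad t\ge0,
\end{equation}
with $a(0)=w'(0)=0$, $a'(0)=1$ and $w(0)>0$. It is a warped product with $(n,m)=(8,2)$ and $\mu=1$.

\begin{thm}\label{thm:example}
The metric \eqref{eqn:Bohm} is stable, has Euclidean volume growth, and has non-constant $w$. The same holds for its product with $\Real^j$, for every $j\geq 1$.
\end{thm}

In particular, Theorem \ref{thm:index} and Corollary \ref{cor:growth}(1) also fail in every dimension $N\ge10$. For the proof we set
\[
p=\frac{a'}a,\qquad q=\frac{w'}w,\qquad\delta=p-q,\qquad\beta=\frac{w''}w .
\]
The vanishing of the Ricci curvature along $\partial_t$ and along $\sph^2$ gives
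\begin{equation}\label{eqn:ODE}
\frac{a''}a=-\frac27\beta,\qquad\frac1{w^2}=\beta+7pq+q^2 .
\end{equation}
Thus $p'=-\frac27\beta-p^2$ and $q'=\beta-q^2$. Differentiating the second equation in \eqref{eqn:ODE}, we obtain
\begin{equation}\label{eqn:ODE2}
\delta'=-\frac97\beta-(p+q)\delta,\qquad\beta'=-(7p+2q)\beta+7pq\delta .
\end{equation}

\begin{lem}\label{lem:ODE}
For all $t>0$ we have $q>0$, $\delta>0$ and $0<\beta<\frac73q\delta$.
\end{lem}

\begin{proof}
As $t\to0$ we have $tp\to1$ and $q/t\to\beta(0)$, so \eqref{eqn:ODE} gives $8\beta(0)=w(0)^{-2}>0$. Hence $\theta=\beta/(q\delta)$ tends to $1$, and the inequalities hold for small $t$.

Suppose that they first fail at $t=T$. On $(0,T)$ the functions $w'$ and $a^7w^2\beta$ are increasing, and $\delta'\ge-(p+4q)\delta$. So $q$, $\beta$ and $\delta$ are positive at $T$. It follows that $\theta(T)=\frac73$ and $\theta'(T)\ge0$. However, by \eqref{eqn:ODE2},
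\[
\frac{\theta'}\theta=\Big(-7p-2q+\frac{7p}\theta\Big)-(\theta\delta-q)+\Big(\frac97\theta q+p+q\Big),
\]
and for $\theta=\frac73$ the right hand side equals $-\frac{16}3\delta<0$. This is a contradiction.
\end{proof}

Choose an orthonormal frame consisting of $e_0=\partial_t$, vectors $e_i$ tangent to $\sph^7$, and vectors $e_\alpha$ tangent to $\sph^2$. For a symmetric tensor $h$ put
\[
z=h_{00},\quad x=\frac17\sum_ih_{ii},\quad y=\frac12\sum_\alpha h_{\alpha\alpha},\quad\xi_i=h_{0i},\quad\zeta_\alpha=h_{0\alpha},\quad\omega_{i\alpha}=h_{i\alpha},
\]
and $S=z^2+7x^2+2y^2$. Then
\begin{equation}\label{eqn:norm}
|h|^2\ge S+2\big(|\xi|^2+|\zeta|^2+|\omega|^2\big).
\end{equation}

\begin{lem}\label{lem:angular}
On each hypersurface $\{t\}\times\sph^7\times\sph^2$ with $t>0$,
\begin{align*}
\int\sum_i|\nabla_{e_i}h|^2&\ge p^2\int\big(14(z-x)^2-18|\xi|^2\big),\\
\int\sum_\alpha|\nabla_{e_\alpha}h|^2&\ge q^2\int\big(4(z-y)^2-18|\zeta|^2\big).
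\end{align*}
\end{lem}

\begin{proof}
The two estimates have the same proof. We give it for the first, writing $k\geq 2$ for the dimension of the sphere and $\ell=\frac{k+1}k\le\frac32$. Gradients and divergences are taken along this sphere. We have
\begin{gather*}
(\nabla_{e_i}h)_{00}=e_iz-2p\xi_i,\qquad\sum_j(\nabla_{e_i}h)_{jj}=k\,e_ix+2p\xi_i,\\
\sum_i(\nabla_{e_i}h)_{0i}=\dv\xi+kp(z-x).
\end{gather*}
Put $f=z-x$ and $T=\nabla f-2\ell p\xi$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_i|\nabla_{e_i}h|^2&\ge|\nabla z-2p\xi|^2+k\Big|\nabla x+\frac2kp\xi\Big|^2+\frac2k(\dv\xi+kpf)^2\\
&\ge\frac1\ell|T|^2+2kp^2f^2+4pf\dv\xi .
\end{align*}
After integration by parts the last term becomes $-4p\langle T,\xi\rangle-8\ell p^2|\xi|^2$. Since $\frac1\ell|T|^2-4p\langle T,\xi\rangle\ge-4\ell p^2|\xi|^2$, the integral is at least $p^2\int(2kf^2-12\ell|\xi|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
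By Lemma \ref{lem:ODE}, $w$ is increasing and convex and $a/w$ is increasing. So $w$ and $a$ grow at least linearly, and the volume growth is Euclidean.

Let $h$ have compact support. Expanding $\int|\nabla_{e_0}h+4qh|^2\ge0$ and using $\nabla u=q\,e_0$ and $\Delta u=w^{-2}$, we get
\[
\int_E|\nabla_{e_0}h|^2\ge\int_EH|h|^2,\qquad H=\frac4{w^2}-16q^2=4\beta+28q\delta+16q^2 .
\]
Multiply the first inequality of Lemma \ref{lem:angular} by $q^2/p^2\le1$ and add the second. Since $7(z-x)^2+2(z-y)^2\ge\frac{14}9(x-y)^2$, this gives
\begin{equation}\label{eqn:lower}
\int_E|\nabla h|^2\ge\int_E\Big(H|h|^2+\frac{28}9q^2(x-y)^2-18q^2\big(|\xi|^2+|\zeta|^2\big)\Big).
\end{equation}

The curvature operator is diagonal in the chosen frame, with sectional curvatures
\begin{gather*}
K_{0i}=\tfrac27\beta,\qquad K_{0\alpha}=-\beta,\qquad K_{i\alpha}=-pq,\\
K_{ij}=\tfrac13pq-\tfrac1{21}\beta,\qquad K_{\alpha\alpha'}=\beta+7pq .
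\end{gather*}
Here $K_{0i}$, $K_{ij}$ and $K_{\alpha\alpha'}$ are positive by Lemma \ref{lem:ODE}. We have
\[
\langle\mathring Rh,h\rangle=\sum_{A\ne B}K_{AB}\big(h_{AA}h_{BB}-h_{AB}^2\big).
\]
The components $\xi$ and the trace-free parts of $(h_{ij})$ and $(h_{\alpha\alpha'})$ contribute non-positive terms. As the metric is Ricci flat, the functions $x,y,z$ contribute $-2\beta(z-x)^2+2\beta(z-y)^2+14pq(x-y)^2$. Hence
\begin{equation}\label{eqn:upper}
2\langle\mathring Rh,h\rangle\le4\beta(z-y)^2+28pq(x-y)^2+4\beta|\zeta|^2+4pq|\omega|^2 .
\end{equation}

It remains to compare \eqref{eqn:lower} with \eqref{eqn:upper}. We have $(z-y)^2\le\frac32S$, $(x-y)^2\le\frac9{14}S$ and $pq=q\delta+q^2$. Therefore
\[
4\beta(z-y)^2+\Big(28pq-\frac{28}9q^2\Big)(x-y)^2\le\big(6\beta+18q\delta+16q^2\big)S\le HS ,
\]
where the last step uses $\beta<\frac73q\delta$. Also $4\beta+18q^2\le2H$ and $4pq\le2H$. In view of \eqref{eqn:norm}, these inequalities show that $Q(h)\ge0$.

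On the product with $\Real^j$ the curvature term involves only the block of $h$ tangent to $\Real^8\times\sph^2$. Applying the inequality just proved to this block on each slice, and integrating over $\Real^j$, shows that the product is stable. It is a warped product over $\Real^8\times\Real^j$ with the same $w$, and it has Euclidean volume growth.
\end{proof}

\end{document}
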